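\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\allowdisplaybreaks

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gE}{\gamma_\text{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Pf}{\mathop{\mathrm{Pf}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Local Hamiltonian of non-spinning compact binaries\\on bound and
unbound orbits\\at the fourth post-Newtonian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wave tails make the Fokker action of compact binaries non-local in time
at the fourth post-Newtonian (4PN) order. Explicit local Hamiltonians
for this effect have been available as truncated series, in the
eccentricity for bound orbits and in Newton's constant $G$ for
scattering. We obtain the Hamiltonian without either expansion. It is
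isotropic, it is given by one integral of elementary functions, and it
holds for every eccentricity and mass ratio on both sides of the
parabolic limit. The 5.5PN tail-of-tail term is obtained in the same
form. At zero binding energy the 4PN Hamiltonian is three times
continuously differentiable. We prove that this is optimal in isotropic
gauge, and that an infinitely differentiable Hamiltonian exists in
another gauge. We also derive the 4PN and 5.5PN tail contributions to
the scattering angle to all orders in $G$, in terms of values of the
Riemann zeta function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Compact binaries formed by close encounters can enter the band of a
gravitational-wave detector with a large eccentricity, and in a
dynamical capture the orbit changes from hyperbolic to elliptic.
Templates for such sources are built by integrating Hamilton's equations
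with a radiation reaction force. They call for one Hamiltonian that is
accurate for all kinds of orbits.

Up to the third post-Newtonian (3PN) order there is no difficulty. At
4PN order the tails~\cite{BD88} couple the motion at different times.
The 4PN action was obtained by Damour, Jaranowski \&
Sch\"afer~\cite{DJS14} in the ADM formalism, and by Bernard, Blanchet,
Boh\'e, Faye \& Marsat~\cite{BBBFM} as a Fokker action in harmonic
coordinates. The discrepancy reported in~\cite{BBBFM} was later
resolved, and the ambiguity parameters were computed from first
principles~\cite{DJS16,BBBFM17,MBBF,FPRS}. Calculations have since
reached the 5PN~\cite{BDG5,PR26} and 6PN~\cite{BDG6,Brunello,Fang}
orders. In all of them the tail is a separate, non-local part of the
action.

This part can be made local implicitly, by evaluating the hereditary
integral on the osculating Kepler orbit~\cite{DJS15,DJS16,BD17,Blanco}.
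Explicit results have followed two routes. For ellipses one expands in
the eccentricity~\cite{DJS15,BDG5,Khalil}. Trestini~\cite{Trestini}
wrote the averaged 4PN Hamiltonian for any $e<1$ as an infinite sum over
harmonics, which he approximated by a resummation. The behaviour of such
sums as $e\to1$ was studied in~\cite{LY,LC}. For hyperbolas one expands
in $G$~\cite{BD17,BDG6,CKP,Khalil}. The orders $G^6$ and $G^7$ were
evaluated with multi-loop techniques in~\cite{BDGLM}, and the velocity
dependence at orders $G^4$ and $G^5$ was obtained
in~\cite{DKLP4,DKLP5}. The Hamiltonians produced by the two routes are
different, and neither applies in the domain of the other. Very
recently Porto~\cite{Porto} related the bound and unbound radial actions
through an integral over imaginary frequencies. From it he recovered the
isotropic 4PN Hamiltonian for bound orbits through order $e^8$.

In this paper we replace the tail term of the 4PN Fokker action by an
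explicit local Hamiltonian, Eq.~\eqref{H4}, which is exact in the
eccentricity for both ellipses and hyperbolas. Apart from a power and a
logarithm of the separation $r$, it depends only on the variable
$r\bm{p}^2$. We do the same for the 5.5PN tail-of-tail. We then find the
exact regularity at the parabolic limit, and the scattering angle to all
orders in $G$. To our knowledge these results are new. The main tool is
a pair of classical formulas, due to Neumann and Nicholson, which write
the square of a Bessel function as an integral of a single one.
Neumann's formula has long been used to sum radiation spectra (see
\textit{e.g.}~\cite{LT}). Our observation is that its integration
variable can be identified with the eccentric anomaly, so that its
integrand becomes a function on phase space.

The improvement concerns the non-local part of the dynamics. We take the
instantaneous part from the literature and do not raise its PN order. We
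do not treat the 5PN and 6PN corrections to the tail, which involve the
precession of the orbit.

Section~\ref{sec:action} reduces the problem to matching integrals along
Kepler orbits. In Sec.~\ref{sec:local} we solve this problem for an
arbitrary weight of the quadrupole spectrum. The Hamiltonian, its
parabolic limit and the scattering angle are given in
Sec.~\ref{sec:ham}, where we also compare with known expansions. The
smooth Hamiltonian is constructed in Appendix~\ref{app:smooth}.

\section{The tail action}
\label{sec:action}

\subsection{General statements}

We work in the center-of-mass frame. The total mass is $m$, the
symmetric mass ratio is $\nu$, and we set $Gm=1$. Momenta, Hamiltonians
and actions are divided by the reduced mass $m\nu$. With $\bm{x}$ the
relative position and $r=|\bm{x}|$, we define
\begin{equation}\label{vars}
E=\frac{\bm{p}^2}{2}-\frac1r\,,\qquad j=|\bm{x}\times\bm{p}|\,,\qquad
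e^2=1+2Ej^2\,,\qquad y=r\bm{p}^2-1=1+2Er\,.
\end{equation}
The 4PN dynamics follows from an ordinary Hamiltonian $H^\text{inst}$
and the tail term~\cite{DJS14,BBBFM}
\begin{equation}\label{tail4}
H^\text{tail}_4=-\frac{\nu}{5c^8}\,q^{(3)}_{ij}(t)\Pf_{2r/c}
\int_{-\infty}^{+\infty}\frac{\ud t'}{|t-t'|}\,q^{(3)}_{ij}(t')\,.
\end{equation}
Here $q_{ij}=x^{\langle i}x^{j\rangle}$, and its time derivatives are
reduced with the Newtonian equations of motion. For a constant scale
$\tau_0$, the partie finie integral multiplies a mode of frequency
$\omega$ by $-2[\ln(|\omega|\tau_0)+\gE]$. The leading tail-of-tail term
is~\cite{DJS15,BDG5}
\begin{equation}\label{tail55}
H^\text{tail}_{5.5}=\frac{107\pi\nu}{525c^{11}}\,
q^{(3)}_{ij}\,|\partial_t|\,q^{(3)}_{ij}\,,
\end{equation}
where $|\partial_t|$ multiplies a mode by $|\omega|$.

We treat each of these terms at its own PN order, as a first-order
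perturbation of the Kepler problem. Two perturbations are called
\textit{equivalent} if, to first order, they are related by a
near-identity change of phase-space variables in each of the regions
$E<0$ and $E>0$, with $j\neq0$. We use one published
result~\cite{DJS15,DJS16,BD17,Blanco}: a term such as~\eqref{tail4}
or~\eqref{tail55} is equivalent to the ordinary Hamiltonian obtained by
evaluating it on the Kepler orbit through the point
$(\bm{x},\bm{p})$. The reason is that the difference between the two
actions is proportional to the Newtonian equations of motion, and is
absorbed by a shift of the variables.

\subsection{Reduction to orbit integrals}

The \textit{orbit integral} $W(E,j)=\int\ud t\,H$ of a perturbation is
taken over one period of a Kepler ellipse, or over a whole hyperbola.

\begin{lemma}\label{lem:orbit}
Two rotation-invariant ordinary perturbations which decay at least like
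$r^{-2}$ along hyperbolas, and have the same orbit integrals, are
equivalent.
\end{lemma}

Let $K$ be their difference and $z_t$ the Kepler flow of the point $z$.
Put $g(z)=T^{-1}\int_0^T\ud t\,t\,K(z_t)$ on an ellipse of period $T$,
and $g(z)=\int_{-\infty}^0\ud t\,K(z_t)$ on a hyperbola. Because the
orbit integrals of $K$ vanish, $\{g,E\}=K$ in both cases, and $g$ tends
to zero at both ends of a hyperbola. The canonical transformation
generated by $g$ therefore removes $K$. This proves the lemma.

For a weight $w(\omega)$ we define
\begin{equation}\label{calW}
\mathcal{W}[w]=\frac15\int\ud t\;q^{(3)}_{ij}\,w(|\partial_t|)\,
q^{(3)}_{ij}\,.
\end{equation}
With an arbitrary constant length $r_0$, the integrals to be matched are
\begin{subequations}\label{W}
\begin{align}
W_4&=\frac{\nu}{c^8}\biggl\{\mathcal{W}\Bigl[2\ln\frac{2\omega r_0}{c}
+2\gE\Bigr]+\frac25\int\ud t\,\bigl(q^{(3)}_{ij}\bigr)^2
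\ln\frac{r}{r_0}\biggr\}\,,\label{W4}\\
W_{5.5}&=\frac{107\pi\nu}{105c^{11}}\,\mathcal{W}[\omega]\,.\label{W55}
\end{align}
\end{subequations}
We look for an \textit{isotropic} Hamiltonian, that is, a function of
$r$ and $\bm{p}^2$ only. The last term in~\eqref{W4} is easily put in
this form. We have
$r^4(q^{(3)}_{ij})^2=32\bm{p}^2-\frac{88}{3}p_r^2$, and
$\frac{\ud}{\ud t}(r^{s-3}p_r)=(s-4)r^{s-4}p_r^2+y\,r^{s-5}$. For small
$s$ it follows that
\begin{equation}
\int\ud t\,r^s\bigl(q^{(3)}_{ij}\bigr)^2=\int\ud t\,r^{s-5}
\Bigl[32(1+y)-\frac{88y}{3(4-s)}\Bigr]\,.
\end{equation}
The value and the derivative of this identity at $s=0$ give
\begin{equation}\label{logr}
\frac25\int\ud t\,\bigl(q^{(3)}_{ij}\bigr)^2\ln\frac{r}{r_0}
=\int\frac{\ud t}{15r^5}\Bigl[2(96+74y)\ln\frac{r}{r_0}-11y\Bigr]\,.
\end{equation}

\section{Localization of the quadrupole spectrum}
\label{sec:local}

\subsection{The spectrum of a Kepler orbit}

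We treat the two kinds of orbits together by setting
\begin{equation}\label{eps}
(\ve,S,C)=\begin{cases}(+1,\sin,\cos)&\text{for $E<0$, where
$-1\leqslant y<1$}\,,\\(-1,\sinh,\cosh)&\text{for $E>0$, where
$y>1$}\,,\end{cases}\qquad\lambda=\delta-y\,S(\delta)\,.
\end{equation}
Let $a=1/|2E|$, $\Omega=a^{-3/2}$ and $\Delta=1-e^2$. In terms of the
eccentric anomaly $u$,
\begin{equation}\label{kepler}
x_1=\ve a\,[C(u)-e]\,,\quad x_2=a|\Delta|^{1/2}S(u)\,,\quad
\Omega t=\ve[u-eS(u)]\,,\quad y=e\,C(u)\,,
\end{equation}
so that $r=a|1-y|$ and $\ud t=a^{1/2}r\,\ud u$. Integrals over $u$ or
$\delta$ written without limits run over $(-\pi,\pi)$ for $\ve=1$, and
over $\mathbb{R}$ for $\ve=-1$. For frequencies, $\sum_N$ means a sum
over the positive integers if $\ve=1$, and $\int_0^\infty\ud N$ if
$\ve=-1$. The symbol $\theta$ stands for $y\partial_y$ or $e\partial_e$,
according to the argument of the function.

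The basic functions are
\begin{equation}\label{F}
F_N(y)=\frac{1}{2\pi}\int\ud\delta\,\cos N\lambda=\begin{cases}
J_N(Ny)&(\ve=1)\,,\\
\pi^{-1}\exp(\pi N/2)\,K_{\ui N}(Ny)&(\ve=-1)\,.\end{cases}
\end{equation}
In both cases Bessel's equation reads
\begin{equation}\label{bessel}
\theta^2F_N=\ve N^2(1-y^2)F_N\,.
\end{equation}
For $|y|<1$, $F_N$ and its derivatives decay exponentially with $N$,
locally uniformly in $y$ (Ref.~\cite{Watson}, \S8.7). For
$y\geqslant e>1$ we shift the contour by a small imaginary amount $b$
with $e\sin b>b$. This gives
$\pi|F_N(y)|\leqslant\exp(Nb)K_0(Ny\sin b)$, with bounds of the same
kind for $\theta^nF_N$. We assume that $w$ is continuous for $\omega>0$,
at most logarithmic at zero, and polynomially bounded at infinity. Then
$\sum_N|w\,\theta^nF_N|$ converges, and is $\calO(y^{-1}\ln y)$ at large
$y$. These estimates justify the exchanges of sums, integrals and
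derivatives in this section.

Let $\hat q_{ij}(k)=\frac1{2\pi}\int\ud t\,q^{(3)}_{ij}\exp(-\ui kt)$,
computed for $a=1$. Its squared modulus is the Peters--Mathews
spectrum~\cite{PM}, or its hyperbolic analogue. We need it in the
following form.

\begin{lemma}\label{lem:spectrum}
With $Z=F_k(e)$, $\kappa=\ve k^2$ and $\nabla^2=e^{-2}\theta^2$, we have
\begin{equation}\label{spectrum}
\ve\,|\hat q_{ij}(k)|^2=\Bigl[\nabla^2\nabla^2
-\nabla^2(\theta^2-6\theta+4)+\frac{32}{3}\kappa\Bigr]Z^2\,.
\end{equation}
\end{lemma}

To prove this, write
$\langle f\rangle=\frac1{2\pi}\int\ud u\,f\exp(-\ui kt)$. For hyperbolas
the contour is shifted slightly below the real axis. We have
$\langle1\rangle=Z$, and differentiation with respect to $e$ gives
$\langle S\rangle$. Integration by parts gives
$\langle f'\rangle=\ui\ve k\langle(1-eC)f\rangle$, which we apply to
$f=1,S,C$. The results are
\begin{equation}
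\langle S\rangle=-\frac{\ui\ve\,\theta Z}{ke}\,,\quad
\langle C\rangle=\frac Ze\,,\quad
\langle SC\rangle=\frac{\ui\ve(Z-\theta Z)}{ke^2}\,,\quad
\langle C^2\rangle=\frac{\kappa Z-\theta Z}{\kappa e^2}\,.
\end{equation}
From~\eqref{kepler} we then obtain
\begin{subequations}
\begin{align}
\langle(x_1^2-x_2^2)'\rangle&=\frac{2\ui}{ke^2}
\bigl[2\Delta\,\theta Z-(2-e^2)Z\bigr]\,,\\
\langle(2x_1x_2)'\rangle&=\frac{4|\Delta|^{1/2}}{k^2e^2}
\bigl(\kappa\Delta Z-\theta Z\bigr)\,,\qquad
\langle(r^2)'\rangle=-\frac{2\ui Z}{k}\,.
\end{align}
\end{subequations}
The squared moduli of these three quantities enter $|\hat q_{ij}|^2$
with weights $k^4/2$, $k^4/2$ and $k^4/6$. Hence
\begin{equation}\label{PMform}
\frac{\ve e^4}{8}|\hat q_{ij}|^2=\Delta(1+\kappa\Delta)(\theta Z)^2
-\kappa\Delta(4-3e^2)Z\,\theta Z
+\kappa\Bigl(\kappa\Delta^3+\Delta+\frac{e^4}{3}\Bigr)Z^2\,.
\end{equation}
On the other hand, $e^4$ times the operator in~\eqref{spectrum} is
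$\Delta(\theta^4+4\theta^2)-(4-6e^2)\theta^3+\frac{32}{3}\kappa e^4$.
The equation $\theta^2Z=\kappa\Delta Z$ implies
\begin{subequations}
\begin{align}
\theta^2(Z^2)&=2(\theta Z)^2+2\kappa\Delta Z^2\,,\qquad
\theta^3(Z^2)=8\kappa\Delta Z\,\theta Z-4\kappa e^2Z^2\,,\\
\theta^4(Z^2)&=4\kappa\Delta\,\theta^2(Z^2)-24\kappa e^2Z\,\theta Z
-8\kappa e^2Z^2\,.
\end{align}
\end{subequations}
Substitution gives eight times the right side of~\eqref{PMform}, as
required.

\subsection{From the eccentricity to the phase-space variable $y$}

We introduce the differential operators
\begin{equation}\label{D}
D_0=3(1-y^2)\,\partial_y^4+3y\,\partial_y^3+12\,\partial_y^2\,,\qquad
D=D_0+\frac{8}{1-y^2}\,\theta^2\,.
\end{equation}

\begin{lemma}\label{lem:local}
On every ellipse and hyperbola with $j\neq0$, $\mathcal{W}[w]$ is the
orbit integral of the isotropic function
\begin{equation}\label{Hw}
H_w=\frac{2\ve(1-y)^4}{15r^5}\,D\sum_Nw\Bigl(\frac{N\Omega}{2}\Bigr)
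F_N(y)\,,
\end{equation}
where $\Omega=|2E|^{3/2}$ is held fixed when $D$ acts.
\end{lemma}

The formulas of Neumann and Nicholson (Ref.~\cite{Watson}, \S5.43 and
\S13.72) are
$J_k(z)^2=\frac2\pi\int_0^{\pi/2}\ud u\,J_{2k}(2z\cos u)$ and
$K_{\ui k}(z)^2=2\int_0^\infty\ud u\,K_{2\ui k}(2z\cosh u)$. In our
notation,
\begin{equation}\label{product}
F_k(e)^2=\frac{3-\ve}{4\pi}\int\ud u\,F_{2k}\bigl(e\,C(u)\bigr)\,.
\end{equation}
By~\eqref{kepler}, the argument on the right is the value of $y$ along
the orbit. For any function $f$ of $y=e\,C(u)$ we have
\begin{equation}
e\partial_ef=y\partial_yf\,,\qquad
\bigl(\nabla^2+\ve e^{-2}\partial_u^2\bigr)f=\partial_y^2f\,.
\end{equation}
The term with $\partial_u^2$ integrates to zero, so under the integral
$\nabla^2$ becomes $\partial_y^2$ and $\theta$ is unchanged. Three times
the operator in~\eqref{spectrum} thus becomes
$3\partial_y^4-3\partial_y^2(\theta^2-6\theta+4)+8\ve N^2$, with $N=2k$.
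The first two terms add up to $D_0$. By~\eqref{bessel}, the third acts
on $F_N$ as the last term of $D$. Therefore
\begin{equation}
|\hat q_{ij}(k)|^2=\frac{\ve(3-\ve)}{12\pi}\int\ud u\,DF_{2k}\,.
\end{equation}

We insert this into Parseval's identity,
$\mathcal{W}[w]=\frac{4\pi}{5}a^{-7/2}\sum_kw(k\Omega)|\hat q_{ij}(k)|^2$.
For hyperbolas we use $\ud k=\ud N/2$. For ellipses only even $N$ occur,
but we are free to add the odd ones, since $DF_N$ is then odd in $y$ and
integrates to zero. In both cases
\begin{equation}
\mathcal{W}[w]=\frac{2\ve}{15}\,a^{-7/2}\int\ud u\;
D\sum_Nw\Bigl(\frac{N\Omega}{2}\Bigr)F_N(y)\,.
\end{equation}
Since $a^{-7/2}\ud u=(1-y)^4r^{-5}\ud t$, the lemma is proved. The odd
terms are a choice of gauge. They will make the Hamiltonian regular at
$\bm{p}=0$.

\subsection{Summation over the frequencies}

Let
\begin{equation}\label{Ln}
L_n(y)=\Pf\int_0^\infty\frac{\ud\delta}{\lambda^n}\,.
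\end{equation}
From now on Pf means that we integrate from $\delta_0$, discard the
terms proportional to $\ln\delta_0$ or to negative powers of $\delta_0$,
and let $\delta_0\to0$. For $n=1$ and $\ve=1$ we also discard the
logarithm of the upper limit, which does not depend on $y$. The ratio
$\lambda/\delta$ has no zero for $\delta\geqslant0$, so $L_n$ is
analytic on $-1\leqslant y<1$ and on $y>1$.

\begin{lemma}\label{lem:sums}
For $|y|<1$ and for $y>1$,
\begin{subequations}\label{sums}
\begin{align}
2\ve\sum_NF_N&=\frac{1}{1-y}-\frac{1+\ve}{2}\,,\label{sum0}\\
2\ve\sum_N(\ln N+\gE)F_N&=-L_1-\frac{\ln|1-y|}{1-y}\,,\qquad
\pi\sum_NNF_N=-L_2\,.\label{sum1}
\end{align}
\end{subequations}
\end{lemma}

Indeed, $\tau=\ve\lambda$ is an increasing function of $\delta$, and
Fourier inversion of~\eqref{F} gives
\begin{equation}
\frac{\ud\delta}{\ud\tau}=\frac{1+\ve}{2}+2\sum_NF_N\cos N\tau\,.
\end{equation}
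At $\tau=0$ this is~\eqref{sum0}. Next we multiply by $\tau^{-1}$ or
$\tau^{-2}$ and integrate from
$\tau_0=|1-y|\delta_0+\calO(\delta_0^3)$. Up to terms that vanish with
$\tau_0$, the integrals of $\cos N\tau$ are $-\ln(N\tau_0)-\gE$ and
$\tau_0^{-1}-\pi N/2$. The finite parts give~\eqref{sum1}.

We need one more relation to deal with the denominator in $D$. For any
function $f(\lambda)$, direct differentiation shows that
\begin{equation}
\ve\,\theta^2f=\partial_\delta\bigl[(1+y\,C(\delta))f'\bigr]
-(1-y^2)f''\,.
\end{equation}
We integrate this with $f=\lambda^{-1}$ and $f=\lambda^{-2}$. The
boundary term at $\delta=0$ is found from
$\lambda=(1-y)\delta+\ve y\delta^3/6+\cdots$, and we get
\begin{subequations}\label{odeL}
\begin{align}
\theta^2L_1&=-\frac{y}{2(1-y)^2}-\frac{y(1+y)}{3(1-y)^3}
-2\ve(1-y^2)L_3\,,\label{odeL1}\\
\theta^2L_2&=-6\ve(1-y^2)L_4\,.\label{odeL2}
\end{align}
\end{subequations}

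\section{Hamiltonian of compact binaries at the 4PN order}
\label{sec:ham}

\subsection{Result in isotropic gauge}

In the next statement $y$ and $E$ are the functions~\eqref{vars} on
phase space, while $\ve$, $S=S(\delta)$ and $\lambda$ are given
by~\eqref{eps}.

\begin{theorem}\label{th:main}
For any mass ratio, and for ellipses and hyperbolas of any eccentricity,
the 4PN dynamics is equivalent to that of the ordinary Hamiltonian
$H^{\rm inst}+H_4$, where $H_4=\nu h/(15c^8r^5)$ and
\begin{align}\label{H4}
h={}&(96+74y)\ln\frac{2|E|}{c^2}+372+\frac{937}{3}\,y\nonumber\\
&-4(1-y)^4\,\Pf\int_0^\infty\ud\delta\,\biggl[
\frac{36(1-y^2)S^4}{\lambda^5}+\frac{9yS^3}{\lambda^4}
+\frac{12S^2-8\ve}{\lambda^3}\biggr]\,.
\end{align}
Likewise, the tail-of-tail term~\eqref{tail55} is equivalent to
\begin{equation}\label{H55}
H_{5.5}=-\frac{856\,\nu\,\ve\,|1-y|^{11/2}}{525\,c^{11}r^{13/2}}\,
\Pf\int_0^\infty\ud\delta\,\biggl[\frac{15(1-y^2)S^4}{\lambda^6}
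+\frac{3yS^3}{\lambda^5}+\frac{3S^2-2\ve}{\lambda^4}\biggr]\,.
\end{equation}
Both functions are analytic on phase space for $r>0$ and $E\neq0$.
\end{theorem}

By Lemma~\ref{lem:orbit} it is enough to reproduce~\eqref{W}. The weight
in~\eqref{W4} is
$w(N\Omega/2)=2(\ln N+\gE)+2\ln(\Omega r_0/c)$. Since $D$ annihilates
constants, Lemmas~\ref{lem:local} and~\ref{lem:sums} give
\begin{equation}
15r^5H_w=2(1-y)^4D\biggl[\frac{\ln(\Omega r_0/c)-\ln|1-y|}{1-y}
-L_1\biggr]\,.
\end{equation}
The elementary terms are
\begin{subequations}\label{Delem}
\begin{align}
(1-y)^4D\,\frac{1}{1-y}&=96+74y\,,\label{Dflux}\\
(1-y)^4D\,\frac{\ln|1-y|}{1-y}&=(96+74y)\ln|1-y|-178-163y
-\frac{8}{1+y}\,.
\end{align}
\end{subequations}
We add the integrand of~\eqref{logr}. The scale $r_0$ cancels, and with
$\Omega r/|1-y|=|2E|^{1/2}$ we find
\begin{equation}\label{hD}
h=(96+74y)\ln\frac{2|E|}{c^2}+315y+356+\frac{16}{1+y}-2(1-y)^4DL_1\,.
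\end{equation}
Using~\eqref{odeL1}, the terms after the logarithm become
$372+\frac{937}{3}y-2(1-y)^4(D_0L_1-16\ve L_3)$. The pole at $y=-1$ has
disappeared. Since $\partial_y^n\lambda^{-1}=n!\,S^n\lambda^{-n-1}$,
this is~\eqref{H4}. In the same way,~\eqref{W55} leads to
\begin{equation}\label{H55D}
H_{5.5}=-\frac{107\,\nu\,\ve\,|1-y|^{11/2}}{1575\,c^{11}r^{13/2}}\,
DL_2\,.
\end{equation}
By~\eqref{odeL2}, $DL_2=D_0L_2-48\ve L_4$, which gives~\eqref{H55}.
Analyticity follows from that of the $L_n$, and the proof is complete.

\subsection{The parabolic limit}
\label{sec:parabolic}

The two branches of~\eqref{H4} come from a discrete and a continuous
spectrum, and the integral diverges as $\xi\equiv y-1=2Er$ tends to
zero. Nevertheless the two branches join.

\begin{theorem}\label{th:threshold}
Near $\xi=0$, on both sides,
\begin{align}\label{threshold}
h={}&-(170+74\xi)\ln(6rc^2)+1024+\frac{2429}{5}\,\xi
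+\frac{6579}{700}\,\xi^2-\frac{1317}{1750}\,\xi^3\nonumber\\
&+\xi^4\bigl[\rho(\xi)\ln|\xi|+B_\ve(\xi)\bigr]\,,\qquad\qquad
\rho(0)=\frac{363771}{539000}\,,
\end{align}
where $\rho$ and $B_\pm$ are analytic and $\rho$ does not depend on
$\ve$. Thus $H_4$ is of class $C^3$ on the whole phase space $r>0$. No
isotropic Hamiltonian that is $\calO(r^{-3})$ at fixed $E>0$ and gives
the same scattering angle is of class $C^4$. The term $H_{5.5}$ is of
class $C^5$. If isotropy is not required, both terms are equivalent to
Hamiltonians of class $C^\infty$.
\end{theorem}

Put $z=\ve\delta^2$ and $X(z)=\sqrt z/\sin\sqrt z-1$. For both signs of
$\ve$,
\begin{equation}
S=\frac{\delta}{1+X(z)}\,,\qquad
\lambda=\delta\,\frac{X(z)-\xi}{1+X(z)}\,.
\end{equation}
For small $\xi$, the equation $X(z)=\xi$ has a single root in
$|z|\leqslant2$, namely
\begin{equation}\label{root}
z_0(\xi)=6\xi\Bigl[1-\frac{7}{10}\xi+\frac{94}{175}\xi^2
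-\frac{153}{350}\xi^3+\frac{124596}{336875}\xi^4+\cdots\Bigr]\,.
\end{equation}
Its sign is $-\ve$, so it does not lie on the path of integration.

The integrals $L_1$ and $\ve L_3$ have the form
$\Pf\int_0^\infty f(z,\xi)\,\ud\delta/\delta$, where $f$ does not depend
on $\ve$. In $|z|\leqslant2$ the poles of $f$ can only be $0$ and $z_0$.
Let $f_0$ be the sum of its principal parts there. By Cauchy's formula
on fixed circles, $f-f_0$ is analytic in $(z,\xi)$ for
$|z|\leqslant1$, while $f_0$ is analytic in $\xi$ and $\calO(1/z)$ for
$|z|\geqslant1$. The integral of $f$ over $\delta>1$ is also analytic at
$\xi=0$ for each $\ve$. Replacing $f$ by $f_0$ therefore changes the
integral by a function that is analytic at $\xi=0$, though it may depend
on $\ve$. Pure powers of $z$ have zero finite part, and
\begin{equation}\label{basic}
\Pf\int_0^\infty\frac{\ud\delta}{\delta\,(z-z_0)}
=-\frac{\ln|z_0|}{2z_0}\,,\qquad
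\int_0^\infty\frac{\ud\delta}{z-z_0}=-\frac{\pi|z_0|^{1/2}}{2z_0}\,.
\end{equation}
Higher poles follow by differentiation with respect to $z_0$. The
singular part is thus the residue of $-f\ln(-\ve z)/(2z)$ at $z_0$.
Taking $X$ as the local coordinate we obtain, up to analytic terms,
\begin{equation}\label{sing}
L_1\simeq-\frac12\,U\ln|z_0|\,,\qquad
\ve L_3\simeq-\frac{1}{24}\,\partial_\xi^2\bigl(V\ln|z_0|\bigr)\,,
\end{equation}
where
\begin{subequations}
\begin{align}
U&=\frac{(1+\xi)z_0'}{z_0}=\frac1\xi+\frac{3}{10}-\frac{81}{700}\xi
+\frac{81}{1400}\xi^2-\frac{38097}{1078000}\xi^3+\cdots\,,\\
V&=\frac{6(1+\xi)^3z_0'}{z_0^2}=\frac1{\xi^2}+\frac3\xi+\frac{2133}{700}
+\frac{1899}{1750}\xi+\frac{31347}{1078000}\xi^2+\cdots\,.
\end{align}
\end{subequations}
With $\ln|z_0|=\ln|6\xi|-\frac7{10}\xi+\cdots$, the two parts of the
second line of~\eqref{H4} are
\begin{subequations}
\begin{align}
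-2\xi^4D_0L_1={}&\Bigl[-162-66\xi+\frac{405567}{539000}\xi^4
+\calO(\xi^5)\Bigr]\ln|6\xi|\nonumber\\
&+333+\frac{798}{5}\xi+\frac{747}{140}\xi^2+\frac{243}{350}\xi^3
+\calO(\xi^4)\,,\\
32\xi^4\ve L_3={}&\Bigl[-8-8\xi-\frac{41796}{539000}\xi^4
+\calO(\xi^5)\Bigr]\ln|6\xi|\nonumber\\
&+\frac{20}{3}+\frac{208}{15}\xi+\frac{711}{175}\xi^2
-\frac{1266}{875}\xi^3+\calO(\xi^4)\,.
\end{align}
\end{subequations}
All the remainders are analytic, and only the $\calO(\xi^4)$ ones depend
on $\ve$. Adding the first line of~\eqref{H4}, with $2|E|=|\xi|/r$,
gives~\eqref{threshold}.

For $H_{5.5}$, the integrand of~\eqref{H55} times $\ve$ is again a
function of $z$ and $\xi$ alone. The second formula in~\eqref{basic}
shows that the singular part of its integral is $|\xi|^{1/2}$ times a
meromorphic function. This function does not depend on $\ve$ and has a
pole of order at most six. Hence
\begin{equation}\label{threshold55}
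H_{5.5}=\frac{\nu}{c^{11}r^{13/2}}\Bigl[A(\xi)
+|\xi|^{11/2}\tilde B_\ve(\xi)\Bigr]\,,
\end{equation}
with $A$ and $\tilde B_\pm$ analytic. This is of class $C^5$.

To prove optimality, let $K(r,E)$ be the difference between $H_4$ and
another continuous isotropic term as in the theorem. The correction to
the scattering angle is $\partial W/\partial j$~\cite{BD17}, and $W\to0$
as $j\to\infty$. The hyperbolic orbit integrals of $K$ therefore vanish.
At fixed $E>0$ this means that
\begin{equation}
\int_e^\infty\frac{\ud y\,(y-1)K}{\sqrt{y^2-e^2}}=0\qquad
\text{for all $e>1$}\,.
\end{equation}
We multiply by $e(e^2-e_0^2)^{-1/2}$ and integrate over $e>e_0$. This
gives $\int_{e_0}^\infty\ud y\,(y-1)K=0$ for every $e_0>1$, so $K=0$ for
$E>0$. Since $\rho(0)\neq0$, the fourth derivative of any such
Hamiltonian with respect to $E$ diverges as $E\to0^+$. The last
assertion of the theorem is proved in Appendix~\ref{app:smooth}.

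Theorem~\ref{th:threshold} is a statement about Hamiltonians. We make no
claim about the regularity at $E=0$ of the change of variables that
relates them to harmonic coordinates.

\subsection{Scattering angle to all orders in $G$}

For hyperbolas let $v=\sqrt{2E}$, so that $e^2=1+v^2j^2$. The term in
$j^{-n}$ of the scattering angle is of order $G^n$. For $l\geqslant1$ we
put $\Pi_l(N)=\prod_i(1-i^2/N^2)$, where $i$ runs over the positive
integers among $l-2,l-4,\dots$, and we define
\begin{subequations}\label{alphabeta}
\begin{align}
\alpha_l&=\sum_{i=1}^{l-1}\frac1i-(-1)^l\ln2
+2\sum_{N\equiv l}\frac{\Pi_l(N)-1}{N}\,,\\
\beta_l&=-\frac{1+(-1)^l}{2}+2\sum_{N\equiv l}\bigl[\Pi_l(N)-1\bigr]\,.
\end{align}
\end{subequations}
Here $\sum_{N\equiv l}$ is an ordinary sum over the positive integers
with the parity of $l$. When $\Pi_l$ is expanded, these sums become
finite rational combinations of odd zeta values for $\alpha_l$, and of
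even zeta values for $\beta_l$. For a sequence $f_l$, with $f_l=0$ for
$l\leqslant0$, we write
\begin{align}\label{Dseq}
(Df)_l={}&3(l-1)(l-2)\bigl[(l-3)(l-4)f_{l-4}-(l^2+2l-4)f_{l-2}\bigr]
\nonumber\\&-8\sum_{i\geqslant1}(l-2i)^2f_{l-2i}\,.
\end{align}
By~\eqref{D}, this is the coefficient of $y^{-l}$ in
$D\sum_if_i\,y^{-i}$.

\begin{theorem}\label{th:scatter}
The tail and tail-of-tail contributions to the scattering angle are
$\chi=\partial W/\partial j$ at fixed $v$, with
\begin{subequations}\label{Wseries}
\begin{align}
W_4&=\frac{\nu v^7}{15c^8}\sum_{l\geqslant3}
\frac{\sqrt\pi\,\Gamma(\frac l2)}{\Gamma(\frac{l+1}{2})}\,
\frac{c_l}{e^l}\,,\qquad
W_{5.5}=\frac{107\nu v^{10}}{1575c^{11}}\sum_{l\geqslant4}
\frac{\sqrt\pi\,\Gamma(\frac l2)}{\Gamma(\frac{l+1}{2})}\,
\frac{(D\beta)_l}{e^l}\,,\\
c_l&=\frac23(l-1)(l-2)(85l-144)\ln\frac vc+2(D\alpha)_l\nonumber\\
&\quad+315\binom l3+356\binom{l-1}{3}
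+16\sum_{i=3}^{l-2}(-1)^{l-i}\binom i3\,.
\end{align}
\end{subequations}
Both series converge for every $e>1$.
\end{theorem}

Since $\delta/\sinh\delta\leqslant1$, we can expand $\lambda^{-1}$ and
$\lambda^{-2}$ in powers of $\delta/(y\sinh\delta)$ for all $y>1$. The
finite part can be taken term by term, because
$0\leqslant1-(\delta/\sinh\delta)^l\leqslant l\delta^2/6$. To compute
the coefficients we use the binomial series
\begin{equation}
\frac{1}{\sinh^l\delta}=\frac{2}{(l-1)!}\sum_{N\equiv l}
N^{l-1}\Pi_l(N)\exp(-N\delta)\,,
\end{equation}
in which the terms with $N<l$ vanish. For $\mathrm{Re}\,s>0$ it gives
\begin{equation}
\int_0^\infty\ud\delta\,\frac{\delta^{l-1+s}}{\sinh^l\delta}
=\frac{2\,\Gamma(l+s)}{\Gamma(l)}\sum_{N\equiv l}
\frac{\Pi_l(N)}{N^{1+s}}\,.
\end{equation}
The integrals we need are the finite part of the analytic continuation
at $s=0$, and its value at $s=-1$. The sum $2\sum N^{-1-s}$ equals
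$2^{-s}\zeta(1+s)$ over even $N$, and $(2-2^{-s})\zeta(1+s)$ over odd
$N$. Hence
\begin{equation}
L_1=-\sum_{l\geqslant1}\frac{\alpha_l}{y^l}\,,\qquad
L_2=\sum_{l\geqslant2}\frac{\beta_l}{y^l}\,.
\end{equation}
Equation~\eqref{hD} now gives $h/(y-1)^4=\sum_lc_l\,y^{-l}$.
From~\eqref{kepler} and~\eqref{H55D},
\begin{equation}
W_4=\frac{\nu v^7}{15c^8}\int\frac{\ud u\,h}{(y-1)^4}\,,\qquad
W_{5.5}=\frac{107\nu v^{10}}{1575c^{11}}\int\ud u\,DL_2\,.
\end{equation}
On the orbit $y=e\cosh u\geqslant e>1$, so we can integrate term by
term. This proves~\eqref{Wseries}.

The theorem determines which constants can occur at each order in $G$.
The coefficient of $j^{-n}$ in the 4PN angle involves only
$c_{n-1},c_{n-3},\dots$. By~\eqref{Dflux}, the $\ln2$ in $\alpha_l$
combines with $\ln(v/c)$ into $\ell_-=\ln(v/2c)$ for even $n$, and into
$\ell_+=\ln(2v/c)$ for odd $n$. Apart from the factor
$\nu v^{8-n}/c^8$, and a factor $\pi$ for even $n$, the coefficient is a
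rational linear combination of $1$, this logarithm, and the odd zeta
values of weight at most $n-3$. The more complicated constants met at
intermediate stages in~\cite{BDGLM}, such as Catalan's constant, are not
needed at any order in $G$.

\subsection{Comparison with known expansions}

The first coefficients are
\begin{align}
c_3&=315+148\ell_-\,,\qquad c_4=832+784\ell_+\,,\qquad
c_5=1026+4158\zeta(3)+2248\ell_-\,,\nonumber\\
c_6&=\frac{1244}{3}+5536\zeta(3)+4880\ell_+\,,\nonumber\\
c_7&=-\frac{5032}{3}+189322\zeta(3)-\frac{768645}{4}\zeta(5)
+9020\ell_-\,.
\end{align}
Re-expanding in $1/j$ we find
\begin{align}\label{chi4}
\frac{c^8\chi_4}{2\nu}={}&-\frac{\pi v^4}{j^4}\Bigl[\frac{63}{4}
+\frac{37}{5}\ell_-\Bigr]-\frac{v^3}{j^5}\Bigl[\frac{6656}{45}
+\frac{6272}{45}\ell_+\Bigr]
-\frac{\pi v^2}{j^6}\Bigl[\frac{99}{4}+\frac{2079}{8}\zeta(3)
+122\ell_-\Bigr]\nonumber\\
&+\frac{v}{j^7}\Bigl[\frac{79936}{225}-\frac{88576}{75}\zeta(3)
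-\frac{9344}{15}\ell_+\Bigr]\nonumber\\
&+\frac{\pi}{j^8}\Bigl[\frac{80017}{288}-\frac{77371}{6}\zeta(3)
+\frac{1793505}{128}\zeta(5)-\frac{595}{3}\ell_-\Bigr]
+\calO(j^{-9})\,.
\end{align}
The first term is the result of Bini \& Damour~\cite{BD17}. The constant
$-\frac{99}{4}-\frac{2079}{8}\zeta(3)$ at order $G^6$ is the entry
$A_{200}/\pi$ in Table~I of~\cite{BDGLM}, where it was obtained from
harmonic polylogarithms. With $\beta_2=-1$ and $\beta_3=-\pi^2/4$ we
also recover the leading tail-of-tail terms of~\cite{BDG5,BDG6},
\begin{equation}
\frac{c^{11}\chi_{5.5}}{2\nu}=-\frac{47936}{675}\frac{v^6}{j^5}
-\frac{10593\pi^3}{560}\frac{v^5}{j^6}+\calO(j^{-7})\,.
\end{equation}

For ellipses, Eq.~\eqref{sum1} and the power series of $J_N$ give
\begin{equation}
L_1=\sum_{l\geqslant1}y^l\biggl[\sum_{i=1}^l\frac1i-\gE
-\sum_{0\leqslant i<l/2}\frac{(-1)^i(l-2i)^l\ln(l-2i)}
{2^{l-1}\,i!\,(l-i)!}\biggr]\,,\qquad|y|<1\,.
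\end{equation}
We insert this into~\eqref{hD} and average over time with $y=e\cos u$.
The result is
\begin{align}
\overline{H}_4=\frac{\nu}{c^8a^5}\biggl\{&\frac{32}{5}
\bigl[2\gE+4\ln2-\ln(ac^2)\bigr]+e^2\Bigl[-\frac{176}{5}
+\frac{1256}{15}\gE+\frac{296}{15}\ln2\nonumber\\
&+\frac{729}{5}\ln3-\frac{628}{15}\ln(ac^2)\Bigr]
+\calO(e^4)\biggr\}\,,
\end{align}
which is the known Delaunay average~\cite{DJS15,BDG5}. For a circular
orbit the integral in~\eqref{H55} equals $-8\pi$. This gives the known
value $H_{5.5}=6848\pi\nu/(525c^{11}r^{13/2})$.

Finally, the first line of~\eqref{threshold} is common to bound and
unbound motion. Even at the circular orbit, $\xi=-1$, it gives
$h+96\ln(rc^2)\simeq376.3$, while the exact value is
$192\gE+384\ln2\simeq377.0$. At that point the terms which distinguish
ellipses from hyperbolas are a small correction.

\appendix

\section{A smooth Hamiltonian for all orbits}
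\label{app:smooth}

We prove the last assertion of Theorem~\ref{th:threshold}. Let
$\psi(\xi)$ be a smooth cutoff, equal to 1 near zero and supported in
$|\xi|<d$. We take $d<1/4$ small enough for~\eqref{threshold}
and~\eqref{threshold55} to hold there. Then $H_4$ is the sum of a
$C^\infty$ function and of $\nu/(15c^8)$ times
\begin{equation}
K=\frac{(2E)^4}{r}\,\psi(\xi)\bigl[\rho(\xi)\ln|\xi|+B_\ve(\xi)\bigr]\,.
\end{equation}
By Lemma~\ref{lem:orbit}, it is enough to find a $C^\infty$ function
with the same orbit integrals as $K$. These integrals are
$|2E|^{7/2}\Sigma(e)$, where
$\Sigma=\int\ud u\,\psi\,[\rho\ln|\xi|+B_\ve]$. The function $\Sigma$
vanishes for $|e-1|\geqslant d$ and is smooth for $e\neq1$.

To study the point $e=1$, put $\eta=|1-e^2|^{1/2}$ and $s=e\,S(u)$. Then
$\ud u=\ud s/y$ and $y^2-1=-\ve(\eta^2+s^2)$. Define the analytic
function $R$ by $R(y^2-1)=\rho/y$. The only contribution to $\Sigma$
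which is not smooth up to $e=1$ on each side is
\begin{equation}
\int_{-s_0}^{s_0}\ud s\,R\bigl(-\ve(\eta^2+s^2)\bigr)\ln(\eta^2+s^2)\,,
\end{equation}
where $s_0$ is small and fixed. For an analytic function $f$ we have
\begin{equation}\label{logint}
\int_{-s_0}^{s_0}\ud s\,f(s^2)\ln(\eta^2+s^2)
=2\pi\int_0^\eta\ud s\,f(-s^2)+\text{analytic in $\eta^2$}\,.
\end{equation}
To see this, differentiate with respect to $\eta^2$ and subtract
$f(-\eta^2)$ from $f(s^2)$. The only non-analytic term left is
$\pi f(-\eta^2)/\eta$, which is the derivative of the right side.
Formula~\eqref{logint} holds with analytic dependence on parameters in
$f$. In our case its first term is
$2\pi\eta\int_0^1\ud s\,R\bigl((e^2-1)(1-s^2)\bigr)$, the same
expression for both signs of $\ve$. Therefore
\begin{equation}\label{split}
\int\ud t\,K=(2E)^4j\,\sigma_0(e)+|2E|^{7/2}\sigma_\ve(e)\,,
\end{equation}
where we used $\eta=|2E|^{1/2}j$. The functions $\sigma_0$ and
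$\sigma_\pm$ are smooth, and can be chosen with support in
$|e-1|\leqslant d$.

Now choose non-zero smooth functions $b_0,b_+,b_-\geqslant0$, supported
in $(\frac12,\frac32)$, $(-\frac12,\frac12)$ and $(2,3)$ respectively.
The integrals
\begin{equation}
n_0=\int_{-\pi}^{\pi}\ud\varphi\,b_0(1+e\cos\varphi)\,,\quad
n_+=\int_{-\pi}^{\pi}\ud u\,b_+(e\cos u)\,,\quad
n_-=\int_{-\infty}^{+\infty}\ud u\,b_-(e\cosh u)
\end{equation}
are smooth and positive for $|e-1|\leqslant\frac14$. We set
\begin{equation}
\tilde K=(2E)^4\biggl[\frac{\sigma_0}{n_0}\,\frac{j^2}{r^2}\,
b_0\Bigl(\frac{j^2}{r}\Bigr)+\frac{\sigma_+}{n_+}\,\frac{b_+(y)}{r}
+\frac{\sigma_-}{n_-}\,\frac{b_-(y)}{r}\biggr]\,.
\end{equation}
This is a smooth function of $r$, $E$ and $j^2$, so it is $C^\infty$ on
phase space. It vanishes at large $r$ on each hyperbola. Along an orbit
$j\,\ud t/r^2=\ud\varphi$ and $j^2/r=1+e\cos\varphi$, so the first term
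integrates to the first term of~\eqref{split}. The second term is
supported in $E<0$ and the third in $E>0$. Since
$\ud t/r=|2E|^{-1/2}\ud u$, together they give the second term
of~\eqref{split}. Hence $\tilde K$ is equivalent to $K$.

For $H_{5.5}$, Eq.~\eqref{threshold55} contains no logarithm. The same
construction applies with $\sigma_0=0$ and with $(2E)^4$ replaced by
$|2E|^{11/2}$, which is smooth on the supports of $b_\pm(y)$.

\end{document}
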